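# Two pencils suffice: a short proof of topological reconstruction over uncountable algebraically closed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castle and O'Gorman proved that a Zariski homeomorphism between irreducible quasi-projective varieties of dimension at least 2 over uncountable algebraically closed fields is a field isomorphism followed by a map that lifts to a universal homeomorphism of the normalizations. Their proof combines a long definability argument with Zilber's trichotomy. We give a short proof of this theorem and its two reducible versions, in all characteristics, using only classical algebraic geometry.

## 1. Introduction

A *variety* is a reduced separated scheme of finite type over an algebraically closed field, and $\nu:\widetilde X\to X$ denotes its normalization. Let $X$ be a variety over $K$ and $\sigma:K\to L$ a field isomorphism. We write $X^\sigma$ for the $L$-variety obtained by applying $\sigma$ to the equations of $X$. Applying $\sigma$ to coordinates gives an isomorphism of schemes $X\to X^\sigma$, again denoted $\sigma$.

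A variety is *strongly connected* if it is not the union of two proper closed subsets with finite intersection.

**Theorem.** *Let $X$ and $Y$ be varieties over uncountable algebraically closed fields $K$ and $L$, all of whose irreducible components have dimension at least 2. Let $\varphi:|X|\to|Y|$ be a homeomorphism.*

*(a) If $X$ is irreducible, there are a field isomorphism $\sigma:K\to L$ and a universal homeomorphism of $L$-varieties $f:\widetilde{X^\sigma}\to\widetilde Y$ that lifts $\psi=\varphi\circ\sigma^{-1}$. That is, $\nu\circ f=\psi\circ\nu$ on underlying spaces.*

*(b) The same holds if $X$ is strongly connected.*

*(c) In all cases, $\varphi$ lifts to a universal homeomorphism of schemes $\widetilde X\to\widetilde Y$.*

### Previous results

Kollár, Lieblich, Olsson and Sawin proved reconstruction in characteristic 0 for geometrically integral normal projective varieties of dimension at least 2 over arbitrary uncountable fields [KLOS]. Over uncountable algebraically closed fields of characteristic 0 they also treated normal proper varieties [KLOS′].

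For quasi-projective varieties, the Theorem is due to Castle and O'Gorman [CO, Theorems 1.4, 1.6 and 1.9]. To our knowledge theirs is the only previous proof. It has three stages:

1. The family of all hyperplane sections is shown to have definable image under $\varphi$. This uses two inductions on "sweeping orbits" and a theory of "definable shapes" [CO, §§3–8].
2. The field is recovered using Zilber's trichotomy for relics of algebraically closed fields [CHY], an internality argument, and an isomorphism theorem for full relics [CO, §§9–10].
3. The resulting generically defined morphism is extended to the normalizations [CO, §§11–12].

### What is new

Our contribution is the proof. The removal of quasi-projectivity is a by-product.

The main observation is that no family of divisors of dimension greater than one has to be controlled. Let $y_1,y_2$ be general coordinates on an affine open subset of $Y$. Their level sets pull back to two algebraic pencils on $X$ (Lemma 1). For fixed $a\in L^*$ and $b\in L$, the *single* closed set $\{y_2=ay_1+b\}$ pulls back to a closed set, simply because $\varphi$ is continuous. That closed set gives an algebraic correspondence between the two pencils. Hence the group of maps $t\mapsto at+b$ of $L$ acts faithfully on a curve over $K$, and the field isomorphism can be read off from this action (Lemma 2).

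This replaces stages 1 and 2 entirely. No model theory, fundamental theorem of projective geometry, or earlier reconstruction theorem is used. We also shorten stage 3.

### Sources of ideas

The use of topological pencils comes from [KLOS, §7.3], and is also the starting point of [CO]. Lemma 1 is essentially a theorem of Bogomolov, Pirutka and Silberstein [BPS, Theorem 1.4]. We prove it by a dimension count, related to the one in [CO, §3].

Recovering a field from the group of maps $at+b$ is a classical device. Lemma 2 is an elementary substitute for Poizat's theorem on definable fields [P, Theorem 4.15].

Lemma 4 streamlines [CO, §11], which builds on [KLOS, §5.1]. The ideas of applying it to the inverse map, and of using the intersection graph of the components, are from [CO, §§12–13].

## 2. Conventions and standard facts

We identify a variety with its space of closed points. This loses nothing, since the points of the scheme correspond to the irreducible closed subsets of that space. A *prime divisor* is an irreducible closed subset of codimension 1. Homeomorphisms preserve dimension and prime divisors. "Almost all" means all but finitely many.

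A partially defined map between varieties over the same field is *constructible* if its graph is. By Chevalley's theorem, composites of constructible maps are constructible, as are inverses of injective ones. Changing a map at finitely many points does not affect constructibility.

The letter $p$ denotes the characteristic exponent of the ground field at hand, so $p=1$ in characteristic 0. The letter $q$ denotes a power $p^e$ with $e\ge0$. Let $\Phi_q$ be the field automorphism $t\mapsto t^q$, and put $X^{(q)}=X^{\Phi_q}$. On points, $\Phi_q:X\to X^{(q)}$ is the relative Frobenius, a finite, radicial, surjective morphism of varieties. Any morphism with these three properties is a universal homeomorphism [St, Tag 04DF].

Besides elementary dimension theory and the basic properties of normal varieties, we use four standard facts.

**(A) Constructible functions.** *If $h$ is a constructible function on a dense open subset of an irreducible $K$-variety $X$, then $h^q$ is regular on a dense open subset for some $q$.*

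Indeed, the graph of $h$ contains an irreducible locally closed set $\Gamma$ dominating $X$. Since $\Gamma\to X$ is injective, $K(\Gamma)/K(X)$ is finite and purely inseparable.

**(B) Hilbert schemes.** *The closed subschemes of a projective variety with a given Hilbert polynomial correspond bijectively to the points of a projective scheme carrying a flat universal family* [G]. *The set of points whose fibre is integral is constructible* [EGA, 9.7.7].

**(C) General coordinates.** *Let $Y\subset\mathbb A^N_L$ be closed and irreducible of dimension $n\ge2$. For general linear coordinates $y_1,\dots,y_N$, almost all fibres of each $y_i:Y\to L$ are prime divisors, and $(y_i,y_j):Y\to L^2$ is surjective for all $i\ne j$.*

By Bertini's theorem [J, Théorème 6.3], $Y\cap\{\ell=c\}$ is a prime divisor for all pairs $(\ell,c)$ in a dense open set. For a general linear form $\ell$, this therefore holds for almost all $c$. By Noether normalization, $n$ general linear forms define a finite surjection $Y\to\mathbb A^n$, which gives the second assertion.

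**(D) Curves.** *If $F'\subset F$ is a purely inseparable extension of degree $q$ of function fields of curves over $K$, then $F'=F^q$* [H, IV.2.5]. *The automorphism group of a smooth projective curve of positive genus has an abelian subgroup of finite index.*

In genus 1 the translations form such a subgroup [Si, III.10.1]. In higher genus the group is finite ([Sch]; see also [H, Ex. V.1.11]).

## 3. Pencils are algebraic

**Lemma 1.** *Let $X$ be a smooth irreducible quasi-projective variety over $K$, and let $A$ be an uncountable set. Let $h:X\to A$ be a map whose fibres $D_a=h^{-1}(a)$ are all closed and are almost all prime divisors. Then there are a smooth irreducible curve $T$ over $K$ and an injection $\theta:T\to A$ with cofinite image such that*
$$Z=\{(x,t)\in X\times T: h(x)=\theta(t)\}$$
*is closed.*

*Proof.* Put $n=\dim X$ and fix a projective closure $\overline X$. There are only countably many Hilbert polynomials, so infinitely many of the prime divisors $\overline{D_a}$ have the same one. They form an infinite subset of a Hilbert scheme. Let $T$ be an irreducible component of the closure of this subset, of dimension $d\ge1$. The set $S$ of points of $T$ that come from the divisors $\overline{D_a}$ is dense in $T$.

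The conditions that a fibre of the universal family be integral and meet $X$ are constructible, and they hold on $S$. After replacing $T$ by a dense open subset, we may assume that they hold everywhere and that $T$ is smooth. Let $Z\subset X\times T$ be the restriction of the universal family. Its fibres $Z_t$ are pairwise distinct prime divisors of $X$. By flatness, $Z$ has pure codimension 1 in the smooth variety $X\times T$, so it is locally the zero set of one function.

We claim that the $Z_t$ are pairwise disjoint. The set
$$W=\{(x,s,t)\in X\times T\times T: x\in Z_s\cap Z_t\}$$
is locally cut out by two equations, so each of its components has dimension at least $n+2d-2$. Its image in $T\times T$ is constructible and misses the dense set $\{(s,t)\in S\times S:s\ne t\}$. That image therefore has dimension at most $2d-1$. So every nonempty fibre $Z_s\cap Z_t$ has dimension at least $n-1$, which forces $s=t$. This proves the claim.

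Thus $Z\to X$ is injective. Since $\dim Z=n-1+d$, we get $d=1$, and the $Z_t$ cover a dense open set $U\subset X$. Shrink $U$ so that every $D_a$ meeting it is a prime divisor.

Suppose $D_a$ meets $U$. The constructible subset $\{t:Z_t\cap D_a\neq\emptyset\}$ of the curve $T$ contains at most one point of the infinite set $S$, so it is finite. Hence finitely many $Z_t$ cover $D_a\cap U$, and $D_a$ equals one of them.

Both families partition $U$, so the $D_a$ meeting $U$ are exactly the $Z_t$ meeting $U$. Only finitely many prime divisors miss $U$. Delete from $T$ the finitely many $t$ with $Z_t\cap U=\emptyset$, and define $\theta$ by $Z_t=D_{\theta(t)}$. ∎

## 4. Recognizing the field

Let $G$ be the group of maps $t\mapsto at+b$ of $L$, with $a\in L^*$ and $b\in L$.

**Lemma 2.** *Let $T$ be a smooth irreducible curve over $K$, and let $\theta:T\to L$ be an injection with cofinite image. Suppose that the partial map $\theta^{-1}\alpha\theta$ is constructible for every $\alpha\in G$. Then there is a field isomorphism $\sigma:K\to L$ such that $\sigma^{-1}\theta:T\to K$ is constructible.*

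*Proof.* Let $C$ be the smooth projective completion of $T$, and put $F=K(C)$. In this proof we identify maps that agree at almost all points. Then $\rho(\alpha)=\theta^{-1}\alpha\theta$ defines an injective homomorphism from $G$ to the group of constructible bijections between cofinite subsets of $C$.

*Step 1: $\rho(G)\subset\operatorname{Aut}(C)$.* By (A), the constructible functions on $C$ form the perfect closure $\bigcup_qF^{1/q}$ of $F$. Composition with $\rho(\alpha)$ is a $K$-automorphism $\alpha^*$ of this field. It suffices to show that $\alpha^*F=F$, since then $\rho(\alpha)$ is birational. If $K$ has characteristic 0, there is nothing to prove.

Otherwise, the finitely generated field $\alpha^*F$ lies in some $F^{1/q}$. This extension is finite and purely inseparable, since both fields are finitely generated over $K$ and have the same perfect closure. By (D), $\alpha^*F=F^{p^{e(\alpha)}}$ for a unique $e(\alpha)\in\mathbb Z$. Automorphisms commute with $p$th powers, so $e:G\to\mathbb Z$ is a homomorphism. It vanishes, because translations are commutators and $L^*$ is divisible.

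*Step 2: a field embedding.* A subgroup of finite index in $G$ contains a nontrivial translation and a nontrivial map $t\mapsto at$, so it is not abelian. By (D), $C\cong\mathbb P^1$. Put
$$\tau_b=\rho(t\mapsto t+b),\qquad \mu_a=\rho(t\mapsto at).$$
These are Möbius transformations over $K$, and
$$\mu_a\tau_b\mu_a^{-1}=\tau_{ab}.\tag{1}$$

Suppose that $\tau_1$ has two fixed points, so that $\tau_1(z)=\lambda z$ in some coordinate $z$. Every $\tau_b$ commutes with $\tau_1$ and hence preserves $\{0,\infty\}$. So infinitely many $\tau_b$ have the form $z\mapsto\lambda'z$. For $b\neq0$ they are conjugate to $\tau_1$ by (1), which forces $\lambda'=\lambda^{\pm1}$. This contradicts the injectivity of $\rho$.

Thus $\tau_1$ has exactly one fixed point, and we choose the coordinate $z$ so that $\tau_1(z)=z+1$. The centralizer of $\tau_1$ consists of the translations. Hence
$$\tau_b(z)=z+\iota(b)$$
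for an additive injection $\iota:L\to K$ with $\iota(1)=1$. By (1) with $b=1$, the map $\mu_a$ fixes $\infty$ and has slope $\iota(a)$. Then (1) gives $\iota(ab)=\iota(a)\iota(b)$. So $\iota$ is a field embedding.

*Step 3: comparison with $\theta$.* The function $\delta=z\circ\theta^{-1}-\iota$ is defined and $K$-valued at almost all points of $L$. Extend it arbitrarily to $L$. The formula for $\tau_b$ says:
$$\text{for each }b\in L,\quad \delta(t+b)=\delta(t)\ \text{ for almost all }t\in L.\tag{2}$$

Let $B\subset L$ be countably infinite. Since $L$ is uncountable, some $t$ satisfies $\delta(t+b)=\delta(t)$ for all $b\in B$. By (2) with the roles of $t$ and $b$ exchanged, $\delta(t+b)=\delta(b)$ for almost all $b$. So $\delta$ takes a single value $c$ at almost all points of $B$.

If $\delta\ne c$ on a countably infinite set $B'$, the same argument applied to $B\cup B'$ gives a contradiction. Hence $\iota=z\circ\theta^{-1}-c$ at almost all points of $L$. In particular, $\iota(L)$ is a cofinite subgroup of the infinite group $K$, so it equals $K$. Put $\sigma=\iota^{-1}$. Then $\sigma^{-1}\theta=z-c$ at almost all points of $T$. ∎

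## 5. Two pencils

**Proposition 3.** *In the setting of Theorem (a), there is a field isomorphism $\sigma:K\to L$ such that $\psi=\varphi\sigma^{-1}:X^\sigma\to Y$ is a morphism on a dense open set.*

*Proof.* Choose a smooth affine dense open set $X_0\subset X$. Replace $Y$ by an affine dense open subset of $\varphi(X_0)$, and replace $X$ by its preimage. Now $Y$ is affine, and $X$ is smooth and quasi-projective.

Choose coordinates $y_1,\dots,y_N$ on $Y$ as in (C), and put $h_i=y_i\circ\varphi:X\to L$. Lemma 1 gives curves $T_i$ over $K$, injections $\theta_i:T_i\to L$ with cofinite image, and closed sets
$$Z_i=\{(x,t)\in X\times T_i:h_i(x)=\theta_i(t)\}.$$

Fix $i\ne j$ and $\alpha\in G$. The set
$$R=\varphi^{-1}\big(\{y_j=\alpha(y_i)\}\big)=\{x\in X:h_j(x)=\alpha(h_i(x))\}$$
is closed, because $\varphi$ is continuous. Since $(h_i,h_j):X\to L^2$ is surjective, for $s\in T_i$ and $t\in T_j$ we have
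$$\theta_j(t)=\alpha(\theta_i(s))\iff\text{there is }x\in R\text{ with }(x,s)\in Z_i\text{ and }(x,t)\in Z_j.$$
By Chevalley's theorem, it follows that
$$\theta_j^{-1}\alpha\theta_i\ \text{ is constructible for all } i\neq j\text{ and }\alpha\in G.\tag{3}$$

At almost all points of $T_1$ we have
$$\theta_1^{-1}\alpha\theta_1=(\theta_1^{-1}\theta_2)\circ(\theta_2^{-1}\alpha\theta_1).$$
By (3), Lemma 2 applies to $\theta_1$. It gives a field isomorphism $\sigma:K\to L$ such that $\sigma^{-1}\theta_1$ is constructible. For $i\neq1$, the function $\sigma^{-1}\theta_i$ agrees at almost all points with $(\sigma^{-1}\theta_1)\circ(\theta_1^{-1}\theta_i)$, so it is constructible too.

The map $\theta_i^{-1}h_i$ is defined outside finitely many fibres of $h_i$, and its graph is $Z_i$. Hence
$$\sigma^{-1}h_i=(\sigma^{-1}\theta_i)\circ(\theta_i^{-1}h_i)$$
is constructible on a dense open subset of $X$. By (A), there is a $q$ such that all the functions $(\sigma^{-1}h_i)^q$ are regular on a common dense open set $U$.

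Replace $\sigma$ by $\sigma\circ\Phi_q^{-1}$. Then each $\sigma^{-1}h_i$ is regular on $U$. Therefore each coordinate
$$y_i\circ\psi=\sigma\circ(\sigma^{-1}h_i)\circ\sigma^{-1}$$
of $\psi$ is regular on $U^\sigma$. ∎

## 6. From a dense open set to the whole variety

**Lemma 4.** *Let $W$ and $Y$ be irreducible $L$-varieties of the same dimension $n\ge2$, with $W$ normal. Let $h:W\to Y$ be a continuous map whose restriction to a dense open set $U$ is a dominant morphism. Then $h$ is a morphism.*

*Proof.* Let $V\subset Y$ be a nonempty affine open set. For $a\in L[V]$, let $a^*$ be the rational function on $W$ that equals $a\circ h$ on $U\cap h^{-1}(V)$. We claim that $a^*$ is regular on the open set $h^{-1}(V)$.

Suppose not. By normality, $a^*$ has a pole along a prime divisor $D$ of $h^{-1}(V)$, and $D$ is disjoint from $U$. Choose an affine open set $O\subset h^{-1}(V)$ meeting $D$, such that $O\setminus U=O\cap D$ and the ideal of $O\cap D$ is generated by one function $t$. From now on write $D$ for $O\cap D$, and fix $w\in D$.

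Since $n\ge2$, there is a prime divisor $E\ne D$ of $O$ through $w$. The set $h(E\setminus D)$ has dimension less than $n$, so some nonzero $b\in L[V]$ vanishes on it. By dominance, $b^*\ne0$. Put $u=a^kb$, with $k$ so large that $u^*$ has a pole along $D$, say of order $m\geq1$. The function $s=t^mu^*$ is regular on $O$ and does not vanish identically on $D$. It vanishes on $E\setminus D$, and hence at $w$.

For any $c\in L$, the function $s-ct^m$ vanishes at $w$ but not identically on $D$. By Krull's principal ideal theorem, it vanishes on a prime divisor $E_c\ne D$ through $w$. On $E_c\setminus D$ we have
$$u\circ h=s/t^m=c.$$
Since $h$ is continuous, it follows that $u(h(w))=c$. This cannot hold for both $c=0$ and $c=1$, so the claim is proved.

Thus the rational map defined by $h|_U$ extends to a morphism $h^{-1}(V)\to V$ for every affine open $V$. These extensions glue to a morphism $r:W\to Y$. For each $w\in W$, the point $r(w)$ lies in every affine neighbourhood of $h(w)$. Hence $r=h$. ∎

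## 7. Proof of the Theorem

**Part (a).** Take $\sigma$ and $\psi$ from Proposition 3, and put $X'=X^\sigma$. By Lemma 4, $\psi\circ\nu:\widetilde{X'}\to Y$ is a morphism. It is dominant, so it lifts to a dominant morphism
$$f:\widetilde{X'}\to\widetilde Y.$$

On a dense open subset of $Y$, the map $\psi^{-1}$ is constructible and takes values in an affine open subset of $X'$. Apply (A) to its coordinates. For some $q$, the homeomorphism $\Phi_q\circ\psi^{-1}:Y\to (X')^{(q)}$ is then a morphism on a dense open set. By Lemma 4 again, it lifts to a morphism
$$g:\widetilde Y\to(\widetilde{X'})^{(q)}.$$

The composite $g\circ f$ agrees with the relative Frobenius of $\widetilde{X'}$ on a dense open set, and hence everywhere. So $g\circ f$ is finite and radicial. As $g$ is separated, $f$ is finite and radicial too. Being finite and dominant, $f$ is surjective. It is therefore a universal homeomorphism.

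**Part (c).** Let $X_i$ be the irreducible components of $X$. Those of $Y$ are $Y_i=\varphi(X_i)$. Part (a) gives field isomorphisms $\sigma_i$ and universal homeomorphisms $f_i$ lifting
$$\psi_i=\varphi\sigma_i^{-1}:X_i^{\sigma_i}\to Y_i.$$
We have $\widetilde X=\coprod\widetilde{X_i}$ and $\widetilde Y=\coprod\widetilde{Y_i}$. The disjoint union of the scheme morphisms $f_i\circ\sigma_i$ is the required lift.

**Part (b).** Keep this notation. Each $\psi_i$ is constructible, since its graph is the image of the morphism $(\nu,\nu f_i)$.

Suppose that $X_i\cap X_j$ is infinite. We show that $\gamma=\sigma_j\sigma_i^{-1}$ is an integer power of $\Phi_p$. Choose a locally closed irreducible affine curve $B\subset X_i\cap X_j$ and a nonconstant regular function $u$ on $B$. The set
$$\{(\sigma_i(x),\sigma_j(x)):x\in B\}$$
is constructible, being the graph of $\psi_j^{-1}\psi_i$ on $B^{\sigma_i}$. Its image under $u^{\sigma_i}\times u^{\sigma_j}$ is
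$$\{(\sigma_i(a),\sigma_j(a)):a\in u(B)\}.$$
Since $u(B)$ is cofinite in $K$, the automorphism $\gamma$ of $L$ is constructible.

By (A), for some $q$ the map $t\mapsto\gamma(t)^q$ agrees at almost all points with a nonzero rational function $r$. For each $s\in L^*$ we then have the identity of rational functions
$$r(st)=\gamma(s)^q\,r(t).$$
So $r$ has no zeros or poles in $L^*$. Hence $r(t)=ct^m$ for some $m\in\mathbb Z$, and $\gamma(s)^q=s^m$ for all $s\in L^*$. Injectivity forces $m=\pm p^k$ with $k\geq0$. The minus sign is impossible, because $s\mapsto1/s$ is not additive. Thus $\gamma$ is an integer power of $\Phi_p$.

Join $i$ and $j$ by an edge when $X_i\cap X_j$ is infinite. Since $X$ is strongly connected, this finite graph is connected. So all the $\sigma_i$ differ by integer powers of $\Phi_p$. We can therefore choose $\sigma$ among them so that $\sigma_i=\Phi_{q_i}\circ\sigma$ for all $i$, where $q_i=p^{e_i}$ and $e_i\ge0$.

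On $X_i^\sigma$ we have $\varphi\sigma^{-1}=\psi_i\circ\Phi_{q_i}$. This lifts to the composite of $f_i$ with a relative Frobenius, which is a universal homeomorphism of $L$-varieties. The disjoint union of these lifts is the required $f$. ∎
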